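\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemme}[theorem]{Lemma}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rquee}[theorem]{Remark}
\newenvironment{theo}{\begin{theorem}\sf}{\end{theorem}}
\newenvironment{prop}{\begin{propo}\sf}{\end{propo}}
\newenvironment{cor}{\begin{coro}\sf}{\end{coro}}
\newenvironment{lemma}{\begin{lemme}\sf}{\end{lemme}}
\newenvironment{rmk}{\begin{rquee}\normalfont}{\end{rquee}}
\newenvironment{proof}{\par\noindent{\bf Proof: }\rm}{\hfill$\blacksquare$\par\medskip}
\newenvironment{prooflemma}{\par\noindent{\bf Proof of Lemma: }\rm}{\hfill$\square$\par\medskip}

\newcommand{\ot}{\otimes}
\newcommand{\bx}{\boxtimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\hopf}{\mathcal{H}}
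\newcommand{\yd}{\mathcal{YD}}
\newcommand{\E}{\mathcal{E}}
\numberwithin{equation}{section}

\title{\textsc{Projective Hopf bimodules, exactness of products and the co-Frobenius condition.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the category of Hopf bimodules over a commutative, cocommutative or coquasitriangular Hopf algebra has enough projectives if and only if the Hopf algebra is co-Frobenius. We then show that this equivalence is false in general: over any field, we construct a Hopf algebra which has no non-zero projective comodule, but which has enough projective Hopf bimodules.
\end{abstract}

\section{Introduction}

This paper is concerned with a question left open by R. Taillefer in \cite{T}: given a Hopf algebra $H$, does the category $\hopf$ of Hopf bimodules over $H$ have enough projectives?

If $H$ is finite dimensional, $\hopf$ is a module category by a theorem of C. Cibils and M. Rosso (\cite{CR}), and the answer is yes. For an arbitrary $H$, Taillefer proved that $\hopf$ has enough injectives. She deduced that the Gerstenhaber-Schack cohomology is the functor $\Ext^*_\hopf$, and she proved that its cup-product is graded-commutative. The passage through injectives was needed because the existence of projectives was unknown. The description by $\Ext^*$ has since been extended to bialgebras (\cite{Sh}), and the higher products on this cohomology have been studied in \cite{Sh,GY,FK}. As regards projectives, the best result we know of is due to J. Bichon (\cite{B} Corollary 3.4): there are enough of them if $H$ is \emph{co-Frobenius}, that is, if the category of $H$-comodules has enough projectives. It is natural to ask whether this condition is also necessary.

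We first prove that it is necessary if $H$ is coquasitriangular, or cocommutative, or has a bijective antipode and a locally finite adjoint action (Theorem \ref{classical}). The answer to Taillefer's question is therefore negative for the enveloping algebra of every non-zero Lie algebra. It is also negative for quantised enveloping algebras at generic $q$ (Proposition \ref{quantum}). In these cases even the exactness of direct products fails, as it does for quasi-coherent sheaves in the work of R. Kanda (\cite{K}).

Our main result is that the condition is \emph{not} necessary in general (Theorem \ref{main}). Over any field, we construct a Hopf algebra which is not co-Frobenius, and for which $\hopf$ is generated by explicit finitely generated projectives. The same coalgebra carries a second Hopf algebra structure, for which there are not enough projective Hopf bimodules. Consequently no condition on the underlying coalgebra, co-Frobenius or other, can characterise the Hopf algebras for which the dual of Taillefer's theorem holds.

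In Section \ref{free} we recall the free Yetter-Drinfel'd modules and obtain a sufficient condition and a necessary condition for the existence of projectives. The necessary condition is applied in Section \ref{necessary}. The example is constructed and studied in Section \ref{example}, and the last section contains some consequences and the questions which remain.

\section{Projective Hopf bimodules and free Yetter-Drinfel'd modules}\label{free}

\subsection{Preliminaries}

Throughout, $k$ is a field and $H$ is a Hopf algebra over $k$ with antipode $S$. Comodules are right comodules unless otherwise stated, and $\Hom^H$ denotes colinear maps. We refer to \cite{Mo} for the standard facts on Hopf algebras.

A \emph{Yetter-Drinfel'd module} is a right module and comodule $X$ such that
$$(x\cdot a)_{(0)}\ot (x\cdot a)_{(1)}=x_{(0)}\cdot a_{(2)}\ot S(a_{(1)})x_{(1)}a_{(3)}.$$
These form a Grothendieck category $\yd$, which is equivalent to $\hopf$ (\cite{Sc}). We shall always work in $\yd$.

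For a comodule $V$, let $V\bx H$ be the space $V\ot H$, with right multiplication as its action and with the coaction
$$v\ot a\mapsto v_{(0)}\ot a_{(2)}\ot S(a_{(1)})v_{(1)}a_{(3)}.$$
The exact functor $-\bx H$ is left adjoint to the forgetful functor from $\yd$ to comodules (\cite{B} Propositions 3.1 and 3.3). The unit is $\eta_V(v)=v\ot1$. The counit $X\bx H\to X$ is given by the action, and $\eta_X$ is a colinear section of it.

We shall use the equivalence of the following conditions (\cite{L}, \emph{see} also \cite{AC}): $H$ is co-Frobenius; $H$ has a non-zero integral $H\to k$; there is a non-zero projective comodule; the injective hull of the trivial comodule $k$ is finite dimensional.

\subsection{Two lifting conditions}

\begin{lemma}\label{sufficient}
Let $W$ be a comodule such that $\Hom^H(W,-\bx H)$ takes surjections of comodules to surjections. Then $W\bx H$ is projective in $\yd$.
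\end{lemma}

\begin{proof}
Let $X\to Y$ be a surjection in $\yd$ and let $f:W\to Y$ be colinear. Lift $\eta_Yf$ to a colinear map $W\to X\bx H$ and compose with the counit $X\bx H\to X$. This gives a colinear lift of $f$, and we conclude by adjunction.
\end{proof}

\begin{dfn}
We say that $H$ has the \emph{lifting property} if there are a finite dimensional comodule $W$ and a non-zero colinear map $w:W\to k$ such that, for every surjection $f:V\to k$ of finite dimensional comodules, the map $\eta_kw:W\to k\bx H$ factors colinearly through $f\bx H$.
\end{dfn}

\begin{prop}\label{exact}
If $\hopf$ has enough projectives, then products are exact in $\hopf$. If products are exact in $\hopf$, then $H$ has the lifting property.
\end{prop}

\begin{proof}
The first assertion holds in any abelian category with products. For the second, let $(f_j:V_j\to k)$ represent all the surjections in the definition. The product in $\yd$ of the maps $f_j\bx H$ is an epimorphism. Pulling it back along the diagonal $k\bx H\to\prod_jk\bx H$, we obtain a surjection $Z\to k\bx H$ which factors through every $f_j\bx H$. Let $W\subseteq Z$ be the subcomodule generated by a preimage of $1\ot1$. It is finite dimensional and its image is $\eta_k(k)$, which defines $w$.
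\end{proof}

\begin{lemma}\label{use}
Suppose that $H$ has the lifting property, given by $w:W\to k$.
\begin{description}
\item[(a)] Let $f:V\to k$ be a surjection of finite dimensional comodules whose kernel is the underlying comodule of an object of $\yd$. Then $w$ factors colinearly through $f$.
\item[(b)] If there is a Hopf algebra retraction of $H$ onto a Hopf subalgebra $A$, then $A$ has the lifting property.
\end{description}
\end{lemma}

\begin{proof}
{\bf (a)} Set $X=\ker f$, and let $Y$ be the quotient of $V\bx H$ by the kernel of the counit $X\bx H\to X$. We have an exact sequence $0\to X\to Y\to k\bx H\to0$, and $\eta_V$ identifies $V$ with the preimage of $\eta_k(k)$ in $Y$. A lift $W\to V\bx H\to Y$ of $\eta_kw$ takes its values in this preimage.

{\bf (b)} Let $r$ be the retraction, and view $W$ as an $A$-comodule through $r$. An $A$-comodule $V$ is also an $H$-comodule, and it suffices to compose a lift $W\to V\bx H$ with the $A$-colinear map $\id\ot r:V\bx H\to V\bx A$.
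\end{proof}

\section{Hopf algebras for which the co-Frobenius condition is necessary}\label{necessary}

Let $H_{ad}\in\yd$ denote $H$ with the coaction $\Delta$ and the adjoint action $x\cdot a=S(a_{(1)})xa_{(2)}$. It contains the trivial object $k1$.

\begin{theo}\label{classical}
Assume that one of the following holds:
\begin{description}
\item[(a)] $H$ is coquasitriangular (for instance commutative);
\item[(b)] $S$ is bijective and the adjoint action is locally finite;
\item[(c)] $H$ is cocommutative.
\end{description}
Then the following are equivalent: {\bf (1)} $\hopf$ has enough projectives; {\bf (2)} products are exact in $\hopf$; {\bf (3)} $H$ has the lifting property; {\bf (4)} $H$ is co-Frobenius.
\end{theo}

\begin{proof}
By Bichon's result and Proposition \ref{exact}, only {\bf (3)}$\Rightarrow${\bf (4)} needs a proof. Let $w:W\to k$ give the lifting property, and let $E\subseteq H$ be an injective hull of $k1$.

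\begin{lemma}
Every finite dimensional comodule $U$ with $k1\subseteq U\subseteq E$ is a subcomodule of a finite dimensional $Y\in\yd$ in which $k1$ is a trivial subobject.
\end{lemma}

\begin{prooflemma}
In case {\bf (a)}, take $Y=U$ with the action $u\cdot a=u_{(0)}\mathbf r(u_{(1)},a)$, where $\mathbf r$ is the coquasitriangular form. In case {\bf (b)}, take $Y=U\cdot H\subseteq H_{ad}$.

In case {\bf (c)}, the coinvariants of any object of $\yd$ form a subobject, since $a_{(2)}\ot S(a_{(1)})a_{(3)}=a\ot1$. We may therefore define subobjects of $H_{ad}$ by $Y_0=k1$ and $Y_{n+1}/Y_n=(H_{ad}/Y_n)^{coH}$. A cocommutative coalgebra is the direct sum of its irreducible components, so $E$ is the component of $1$, and $E=\bigcup_nY_n$. It remains to see that each $Y_n$ is finite dimensional.

Let $x\neq0$ be primitive. Lemma \ref{use}{\bf (a)} applies to the quotient map $k1+kx\to k$ with kernel $k1$. The resulting map $W\to k1+kx$ is onto, so $x$ is a matrix coefficient of $W$. Hence the space of primitive elements, which is $\Ext^1(k,k)$ in the category of comodules, is finite dimensional. Now $Y_{n+1}/Y_n$ embeds in $\Ext^1(k,Y_n)$, and all the composition factors of $Y_n$ are trivial. The result follows by induction.
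\end{prooflemma}

In all three cases $S$ is bijective, so the finite dimensional objects of $\yd$ have duals, and these are also duals as comodules. Apply Lemma \ref{use}{\bf (a)} to the surjection $Y^*\to k$ dual to $k1\subseteq Y$. Transposing the lift $W\to Y^*$, we get a colinear map from $Y$ to a dual of $W$ which does not vanish on $k1$. It is injective on $U$, because $k1$ is the socle of $U$. Thus $\dim U\leqslant\dim W$ for all $U$, and $E$ is finite dimensional.
\end{proof}

\begin{cor}\label{lie}
If $\mathfrak g$ is a non-zero Lie algebra, the category of Hopf bimodules over $U(\mathfrak g)$ does not have enough projectives.
\end{cor}

\begin{proof}
The coalgebra $U(\mathfrak g)$ is connected and infinite dimensional, and it is the injective hull of $k$.
\end{proof}

\begin{rmk}
The adjoint action is locally finite whenever $H$ is a finite module over a central Hopf subalgebra $Z$, since it then factors through $H/Z^+H$.
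\end{rmk}

The lifting property can also be used outside these three classes.

\begin{prop}\label{quantum}
Let $\mathfrak g\neq0$ be a complex semisimple Lie algebra with Borel subalgebra $\mathfrak b$, and let $q\in\mathbb C^*$ not be a root of unity. If $H$ is $U_q(\mathfrak b)$ or $U_q(\mathfrak g)$, then products are not exact in $\hopf$.
\end{prop}

\begin{proof}
The Hopf algebra $U_q(\mathfrak g)$ is a cocycle deformation of the Hopf algebra $U^0$ in which the relations between the $E_i$ and the $F_j$ are replaced by $[E_i,F_j]=0$ (\cite{Ma}). Such a deformation does not change $\yd$ (\cite{B} Theorem 4.1). Both $U^0$ and $U_q(\mathfrak b)$ retract onto the Hopf subalgebra $A$ generated by the $K_i^{\pm1}$ and $x=E_1$. By Proposition \ref{exact} and Lemma \ref{use}{\bf (b)}, it is enough to show that $A$ does not have the lifting property.

Set $g=K_1$, so that $\Delta x=1\ot x+x\ot g$ and $xg=p\,gx$, where $p$ is not a root of unity. Choose a character $z$ of $A$ with $z(g)=p$ and $z(x)=0$. The coaction $\Delta$ and the action $a\cdot b=z(b_{(2)})S(b_{(1)})ab_{(3)}$ make $A$ a Yetter-Drinfel'd module over itself. The $K_i$ act on the elements $g^{-n}x^i$ by scalars, and
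$$(g^{-n}x^i)\cdot x=(1-p^{\,i-n+1})\,g^{-n}x^{i+1}.$$
Hence the span $X_n$ of the $g^{-n}x^i$ with $0\leqslant i<n$ is a subobject. The comodule $V_n=X_n+kg^{-n}x^n$ satisfies $V_n/X_n\cong k$, and it is generated by any element outside $X_n$ because the Gaussian binomial coefficients at $p$ are non-zero. By Lemma \ref{use}{\bf (a)}, the lifting property would give a surjection $W\to V_n$ for every $n$, which is impossible.
\end{proof}

\section{A Hopf algebra with enough projective Hopf bimodules which is not co-Frobenius}\label{example}

This section is devoted to the proof of the following result.

\begin{theo}\label{main}
Over any field $k$, there exist two Hopf algebras $H$ and $H'$ with the same underlying coalgebra such that:
\begin{description}
\item[(a)] this coalgebra has no non-zero projective comodule, so that neither $H$ nor $H'$ is co-Frobenius;
\item[(b)] the category of Hopf bimodules over $H$ has enough projectives;
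\item[(c)] the category of Hopf bimodules over $H'$ does not have enough projectives.
\end{description}
\end{theo}

Fix an odd prime $\ell$ different from the characteristic of $k$. Until the last step of the proof, we assume that $k$ contains a primitive $\ell$-th root of unity $\omega$.

\subsection{The construction}

Let $G$ be the elementary abelian $\ell$-group with basis $t_1,t_2,\ldots$, written multiplicatively. Besides their usual order, we give the positive integers a \emph{dense} total order $\prec$, by choosing a bijection with $\mathbb Q$.

Let $I$ be the set of non-empty finite sequences in $\mathbb Z/\ell$. The length $|i|$ of $i\in I$ is called its \emph{level}. We attach to $i$ the character $\kappa_i$ of $G$ given by $\kappa_i(t_r)=\omega^{i_r}$ for $r\leqslant|i|$ and $\kappa_i(t_r)=1$ for $r>|i|$.

\begin{dfn}
A \emph{letter} is a pair $a=(i,j)$ of elements of $I$ with $|i|\prec|j|$; we call $i$ and $j$ its left and right \emph{ends}. Its \emph{degree} and its \emph{character} are
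$$g_a=t_{|i|}^{-1}t_{|j|},\qquad \chi_a=\kappa_i^{-1}\kappa_j.$$
Letters multiply like matrix units: $(i,j)\circ(j',j'')$ is $(i,j'')$ if $j=j'$, and is $0$ otherwise. We set $\beta(a,b)=\chi_a(g_b)\chi_b(g_a)$.
\end{dfn}

Degrees and characters are multiplicative on non-zero products, and at most one of $a\circ b$ and $b\circ a$ is non-zero. No letter has degree $1$, and only finitely many letters have a given degree. The next lemma says that a letter can be factorised in many ways.

\begin{lemma}\label{split}
Let $e=(i,j)$ be a letter and let $u\in G$, $u\neq1$. There are infinitely many $r$ with $|i|\prec r\prec|j|$ which have the following property: for each $\ell$-th root of unity $\zeta$, there exists $x\in I$ of level $r$ such that
$$\kappa_x(u)=\zeta\quad\mbox{and}\quad\beta(y,y')=1,\qquad\mbox{where } y=(i,x),\ y'=(x,j).$$
\end{lemma}

\begin{proof}
By density, infinitely many $r$ satisfy $|i|\prec r\prec|j|$. Take any of them which is so large that $t_{|i|}$, $t_{|j|}$ and $u$ lie in $\langle t_1,\ldots,t_{r-1}\rangle$. The degrees of $y$ and $y'$ depend only on $r$, and
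$$\beta(y,y')=\kappa_x(t_{|i|}t_{|j|}t_r^{-2})\,\kappa_i(g_{y'})^{-1}\kappa_j(g_y).$$
As $\ell$ is odd, $u$ and $t_{|i|}t_{|j|}t_r^{-2}$ are independent in $\langle t_1,\ldots,t_r\rangle$. Every character of this group is the restriction of some $\kappa_x$ with $|x|=r$, so both values can be prescribed.
\end{proof}

Consider the quiver with vertex set $G$ which has an arrow $[v;a]$ from $v$ to $vg_a$ for each $v\in G$ and each letter $a$. We write $[v;a_1\ldots a_n]$ for the path with source $v$ and \emph{word} $a_1\ldots a_n$; the degree of this word is $g_{a_1}\cdots g_{a_n}$. Let $H$ be the path coalgebra:
$$\Delta[v;a_1\ldots a_n]=\sum_{s=0}^n\,[v;a_1\ldots a_s]\ot[vg_{a_1}\cdots g_{a_s};a_{s+1}\ldots a_n].$$
Its simple comodules are the one-dimensional comodules $k_g$, $g\in G$. Let $M$ be the span of the arrows, and let $\pi=\pi_0+\pi_1:H\to kG\oplus M$ be the projection which kills the longer paths. We make $B=kG\oplus M$ into an associative algebra containing $kG$ by setting
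$$u[v;a]=[uv;a],\qquad [v;a]u=\chi_a(u)[uv;a],\qquad [u;a][v;b]=\chi_a(v)[uv;a\circ b],$$
where $[v;-]$ is extended linearly.

The following Hopf structure is an instance of the cofree Hopf algebras of X. Fang and R.-Q. Jian (\cite{FJ}), which are bosonisations of the quantum quasi-shuffle algebras of \cite{JRZ}. We recall the argument.

\begin{prop}\label{hopf}
There is a unique bialgebra structure on the coalgebra $H$ for which $\pi:H\to B$ is an algebra map, and $H$ is then a Hopf algebra.
\end{prop}

\begin{proof}
We use the universal property of $H$ (\cite{N}). Given a coalgebra $D$, a coalgebra map $f_0:D\to kG$ and a $kG$-bicomodule map $f_1:D\to M$ which vanishes on the coradical, there is a coalgebra map $f:D\to H$ with $\pi f=f_0+f_1$. Moreover, a coalgebra map $f$ into $H$ is determined by $\pi f$.

Apply this to $D=H\ot H$ and to the two components of $p\ot p'\mapsto\pi(p)\pi(p')$. We obtain a coalgebra map $H\ot H\to H$. It is associative and unital because these identities hold after composing with $\pi$. Finally, a pointed bialgebra whose group-like elements are invertible has an antipode.
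\end{proof}

By uniqueness, left multiplication by $u\in G$ sends $[v;a_1\ldots a_n]$ to $[uv;a_1\ldots a_n]$. Also, $\pi_0$ is a Hopf algebra map.

We shall need the first terms of $S^2$. Write $a$ for $[1;a]$, and set $p=[1;ab]$ and $\gamma=g_ag_b$. From $\Delta a=1\ot a+a\ot g_a$ and $\Delta p=1\ot p+a\ot g_ab+p\ot\gamma$ we obtain, with products taken in $H$,
$$S(a)=-ag_a^{-1},\qquad S(p)=(ab-p)\gamma^{-1}.$$
Applying $S$ once more gives
\begin{equation}\label{S2}
S^2(a)=\chi_a(g_a)^{-1}a,\qquad S^2(p)=\gamma\big(p+\chi_a(g_b)\,ba-ab\big)\gamma^{-1}.
\end{equation}

\subsection{The obstruction to lifting}

We now use the usual two-term complex for bimodules over a path algebra. Let $N$ be an $H$-bicomodule. The algebra $H^*$ acts on it by $\xi\rightharpoonup n=n_{(0)}\xi(n_{(1)})$ and $n\leftharpoonup\xi=\xi(n_{(-1)})n_{(0)}$. Let $p^*\in H^*$ be the coordinate function of a path $p$. Then $N$ is the direct sum of the spaces $N_{u,v}=u^*\rightharpoonup N\leftharpoonup v^*$ for $u,v\in G$. Define
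$$d:\ C^0(N)=\bigoplus_{v\in G}N_{v,v}\longrightarrow C^1(N)=\bigoplus_{\alpha:u\to v}N_{u,v},\qquad dn=(\alpha^*\rightharpoonup n-n\leftharpoonup\alpha^*)_\alpha,$$
where $\alpha$ runs through the arrows. The functors $C^0$ and $C^1$ are exact and commute with direct limits. The space $C^0(N)$ consists of the elements which commute with all the $v^*$, and each $p^*$ of positive length is a product of functions $\alpha^*$. Therefore $\ker d$ consists of the $n\in N$ such that $n_{(0)}\ot n_{(1)}=n_{(0)}\ot n_{(-1)}$.

Let $W$ and $V$ be comodules, with $W$ finite dimensional. The space $W^*$ is a left comodule, with $f_{(-1)}f_{(0)}(x)=f(x_{(0)})x_{(1)}$. We make $N(W,V)=W^*\ot V\ot H$ into a bicomodule with the coactions
\begin{align*}
f\ot v\ot a&\mapsto S^2(a_{(1)})f_{(-1)}\ot(f_{(0)}\ot v\ot a_{(2)}),\\
f\ot v\ot a&\mapsto(f\ot v_{(0)}\ot a_{(1)})\ot v_{(1)}a_{(2)},
\end{align*}
and we denote by $\E(W,V)$ the cokernel of $d$ for this bicomodule. By the snake lemma, $\E$ is right exact in $V$, and an exact sequence $0\to W'\to W\to W''\to0$ gives an exact sequence $\E(W'',V)\to\E(W,V)\to\E(W',V)$.

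\begin{lemma}\label{criterion}
If $\E(W,k_h)=0$ for all $h\in G$, then $W\bx H$ is projective in $\yd$.
\end{lemma}

\begin{proof}
An element $\sum f\ot v\ot a$ of $N(W,V)$ is a colinear map $W\to V\bx H$ if and only if
$$\sum f\ot v_{(0)}\ot a_{(2)}\ot S(a_{(1)})v_{(1)}a_{(3)}=\sum f_{(0)}\ot v\ot a\ot f_{(-1)}.$$
The map $a\ot b\mapsto a_{(2)}\ot S^2(a_{(1)})b$ is a bijection of $H\ot H$, with inverse $a\ot b\mapsto a_{(2)}\ot S(a_{(1)})b$. Applying it to the last two factors turns the condition into
$$\sum f\ot v_{(0)}\ot a_{(1)}\ot v_{(1)}a_{(2)}=\sum f_{(0)}\ot v\ot a_{(2)}\ot S^2(a_{(1)})f_{(-1)}.$$
Thus $\ker d=\Hom^H(W,V\bx H)$, naturally in $V$. By induction on the length and passage to direct limits, the hypothesis gives $\E(W,V)=0$ for every $V$. The snake lemma then shows that Lemma \ref{sufficient} applies.
\end{proof}

Fix $g,h\in G$, and let us describe $\E(k_g,k_h)$. Set
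$$c=h^{-1}g,\qquad\theta(p)=h^{-1}S^2(p)g,\qquad\lambda(a)=\chi_a(gg_a^{-1}).$$
Left multiplication by $h^{-1}$ is an automorphism of the quiver, so we may compose both coactions of $N(k_g,k_h)=H$ with it. The right coaction becomes $\Delta$ and the left coaction becomes $(\theta\ot\id)\Delta$. Since $\theta$ commutes with $\pi_0$, the space $N_{u,v}$ is spanned by the paths with source $c^{-1}v$ and target $u$.

Hence $C^0$ is spanned by the paths whose word has degree $c$. We identify a path $p$ in the summand of $C^1$ indexed by $\alpha$ with the concatenation $p*\alpha$. Then $C^1=P=\bigoplus_{n\geqslant1}P_n$, where $P_n$ is spanned by the paths of length $n$ whose word has degree $c$. The map $d$ vanishes on vertices, and on $P$ it is $1-\rho$, where $\rho(p)=p_{(2)}*\pi_1\theta(p_{(1)})$. Therefore
\begin{equation}\label{coker}
\E(k_g,k_h)\cong P/(1-\rho)P.
\end{equation}
Write $\rho=\rho_0+\rho_1+\cdots$, where $\rho_s$ lowers the length by $s$. By \eqref{S2},
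\begin{align}
\rho_0[v;a_1\ldots a_n]&=\lambda(a_1)\,[vg_{a_1};a_2\ldots a_na_1],\label{rho0}\\
\rho_1[v;a_1\ldots a_n]&=[vg_{a_1}g_{a_2};a_3\ldots a_n\langle a_1,a_2\rangle]\qquad(n\geqslant2),\label{rho1}
\end{align}
where
$$\langle a,b\rangle=\lambda(a)\lambda(b)\beta(a,b)^{-1}\big(\chi_a(g_b)\,b\circ a-a\circ b\big).$$
Note that if $a\circ b$ or $b\circ a$ is a letter $e$, then $\lambda(a)\lambda(b)\beta(a,b)^{-1}=\lambda(e)$.

\subsection{Vanishing of the obstruction}

We call a pair of letters $(a,b)$ \emph{active} if $\beta(a,b)=1$ and one of $a\circ b$, $b\circ a$ is non-zero. To \emph{contract} an active pair of cyclically adjacent letters in a word is to replace the pair by this non-zero product.

\begin{prop}\label{vanishing}
The space $\E(k_g,k_h)$ is spanned by the image of $P_1$, and it is zero if $h\neq1$.
\end{prop}

\begin{proof}
Let $F$ be a linear form on $P$ such that $F\rho=F$. By \eqref{coker}, we must show that $F=0$ if $F$ vanishes on $P_1$, and that $F$ vanishes on $P_1$ if $h\neq1$. Both statements will follow from a single relation.

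\begin{lemma}\label{relation}
Let $n\geqslant1$, and suppose that $F$ vanishes on $P_s$ for $1\leqslant s<n$. Then $F\rho_0=F$ on $P_n$, and for every path $p=[v;a_0\ldots a_n]$ in $P_{n+1}$ we have
\begin{equation}\label{rel}
\sum_sF\rho_1\rho_0^s(p)=0,
\end{equation}
the sum being over the $s\in\{0,\ldots,n\}$ such that $(a_s,a_{s+1})$ is active, with $a_{n+1}=a_0$.
\end{lemma}

\begin{prooflemma}
The equation $F\rho=F$ reduces to $F\rho_0=F$ on $P_n$, and to $F\rho_1=F(1-\rho_0)$ on $P_{n+1}$. Let $\Theta$ be the operator which acts as $\rho_0^r$ on $P_r$, that is,
$$\Theta[v;b_1\ldots b_r]=\lambda(b_1)\cdots\lambda(b_r)\,[vc;b_1\ldots b_r].$$
Then $\Theta^\ell=1$, and $F\Theta=F$ on $P_n$. By \eqref{rho1}, we have $\rho_1\Theta=\beta(b_1,b_2)\,\Theta\rho_1$ on any path whose word begins with $b_1b_2$. Since $\rho_0^{\ell(n+1)}=1$ on $P_{n+1}$, a telescoping sum gives
$$0=\sum_{s=0}^n\sum_{j=0}^{\ell-1}F\rho_1\Theta^j\rho_0^s(p)=\sum_{s=0}^n\Big(\sum_{j=0}^{\ell-1}\beta(a_s,a_{s+1})^j\Big)F\rho_1\rho_0^s(p).$$
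The inner sum is $\ell\neq0$ if $\beta(a_s,a_{s+1})=1$, and is $0$ otherwise. Finally, $\rho_1\rho_0^s(p)=0$ if both products of $a_s$ and $a_{s+1}$ vanish.
\end{prooflemma}

\begin{lemma}
If $h\neq1$, then $F$ vanishes on $P_1$.
\end{lemma}

\begin{prooflemma}
Let $e$ be a letter of degree $c$, and let $e=y\circ y'$ with $\beta(y,y')=1$. For $p=[vc^{-1};yy']$, formulas \eqref{rho0} and \eqref{rho1} give
$$\rho_1(p)=-\lambda(e)[v;e],\qquad\rho_1\rho_0(p)=\lambda(e)\lambda(y)\chi_{y'}(g_y)\,[vg_y;e].$$
Now $\lambda(y)\chi_{y'}(g_y)=\chi_y(gg_y^{-1}g_{y'}^{-1})=\chi_y(h)$. So \eqref{rel} reads
$$F[v;e]=\chi_y(h)\,F[vg_y;e]\qquad\mbox{for all }v\in G.$$
Lemma \ref{split}, with $u=h$, provides two such factorisations with the same $g_y$ and different values of $\chi_y(h)$. Hence $F[vg_y;e]=0$ for all $v$.
\end{prooflemma}

\begin{lemma}
Let $n\geqslant2$. If $F$ vanishes on $P_s$ for $1\leqslant s<n$, then it vanishes on $P_n$.
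\end{lemma}

\begin{prooflemma}
All the words below have degree $c$. Call a word of length $n$ \emph{null} if $F$ vanishes on every path with this word. By \eqref{rho0} and Lemma \ref{relation}, this property is invariant under rotation. Each term of \eqref{rel} is a non-zero multiple of the value of $F$ on a path whose word is the corresponding contraction, up to rotation, and the source of this path runs through $G$ when $v$ does. We therefore have the following rule:
\begin{quote}
$(\ast)$ in a word of length $n+1$, if the contractions at all the active pairs but one are null, then the contraction at the remaining active pair is null.
\end{quote}

For $1\leqslant m\leqslant n$, say that a word $a_1\ldots a_n$ is \emph{of type $m$} if:
\begin{description}
\item[(i)] $\beta(a_s,a_{s+1})\neq1$ for $m<s<n$;
\item[(ii)] among all the ends of the letters of the word, the right end of $a_n$ has maximal level for $\prec$;
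\item[(iii)] when $m<n$, the left end of $a_n$ is not the right end of any $a_s$ with $s<m$.
\end{description}
Every word has a rotation of type $n$. It is thus enough to prove, by induction on $m$, that the words of type $m$ are null.

Let $a_1\ldots a_n$ be of type $m$, with $a_m=(i,j)$. By Lemma \ref{split}, we can write $a_m=y\circ y'$ with $y=(i,x)$, $y'=(x,j)$ and $\beta(y,y')=1$, where the level of $x$ does not occur in the word. If $m<n$, we may also require that $\beta(y',a_{m+1})\neq1$. Indeed, once the level of $x$ is fixed, this scalar is a constant multiple of $\kappa_x(g_{a_{m+1}})^{-1}$, and we apply that lemma with $u=g_{a_{m+1}}$. Consider the word
$$a_1\ldots a_{m-1}\,y\,y'\,a_{m+1}\ldots a_n.$$
The pair $(y,y')$ is active, and its contraction is the original word. The adjacent pairs within $y'a_{m+1}\ldots a_n$ are not active, by {\bf (i)} and the choice of $x$.

We claim that the pair formed by the last letter $z$ and the first letter $z'$ is not active either. We have $z\circ z'=0$ by {\bf (ii)}. To see that $z'\circ z=0$, compare the right end of $z'$ with the left end of $z$. They differ by {\bf (iii)} if $1<m<n$. If $m=1$ or $m=n$, then exactly one of them is $x$, since $n\geqslant2$. This proves the claim.

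Any other active pair therefore lies within $a_1\ldots a_{m-1}y$. If $m=1$ there is none, and $(\ast)$ concludes. If $m\geqslant2$, the contraction at such a pair has the form
$$b_1\ldots b_{m-1}\,y'\,a_{m+1}\ldots a_n,$$
and we check that it is of type $m-1$. Conditions {\bf (i)} and {\bf (ii)} hold by construction. For $s<m-1$, the letter $b_s$ is one of $a_1,\ldots,a_{m-1}$ or a product of two of them, so its right end is the right end of one of these letters. It is not the left end of the last letter: this follows from {\bf (iii)} if $m<n$, and from the choice of $x$ if $m=n$. So all these contractions are null by induction, and $(\ast)$ shows that $a_1\ldots a_n$ is null.
\end{prooflemma}

The last two lemmas prove the proposition.
\end{proof}

\subsection{The projective generators}

For $g\in G$, let $W_g$ be the comodule with basis $w$ and $w_a$, where $a$ runs through the finitely many letters of degree $g$, and with coaction
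$$w\mapsto w\ot g+\sum_aw_a\ot[1;a],\qquad w_a\mapsto w_a\ot1.$$

\begin{prop}\label{generators}
The objects $W_g\bx H$, $g\in G$, are projective and generate $\yd$.
\end{prop}

\begin{proof}
First, $\E(k,k_h)=0$ for all $h$. For $h\neq1$ this is Proposition \ref{vanishing}. For $h=1$ it follows from the same proposition, because no letter has degree $1$ and so $P_1=0$.

The $w_a$ span a trivial subcomodule of $W_g$, with quotient $k_g$. Hence $\E(k_g,k_h)\to\E(W_g,k_h)$ is onto, and $\E(W_g,k_h)=0$ for $h\neq1$. For $h=1$, we must check that the class of each arrow $[v;a]$ with $g_a=g$ maps to zero. The element $n=w_a^*\ot v$ of $N(W_g,k)$ has right coaction $n\ot v$ and left coaction
$$v\ot n+[v;a]\ot(w^*\ot v).$$
So $n$ lies in $C^0$, and $-dn$ is $w^*\ot v$, placed in the summand indexed by $[v;a]$. This is precisely the image of $[v;a]\in P_1$. Therefore $\E(W_g,k)=0$, and $W_g\bx H$ is projective by Lemma \ref{criterion}.

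Let $X\in\yd$, and let $X'$ be the sum of the images of all the morphisms $W_g\bx H\to X$. If $X/X'$ were non-zero, it would have a subcomodule $k_g$, and would then receive a non-zero morphism from $W_g\bx H$. This morphism would lift to $X$, contradicting the definition of $X'$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}: }
The paths with source $1$ span a direct summand of the comodule $H$, with socle $k1$. This is the injective hull of $k$, and it is infinite dimensional, which proves {\bf (a)}. Part {\bf (b)} is Proposition \ref{generators}.

Define $H'$ as in Proposition \ref{hopf}, but with all the products $a\circ b$ replaced by $0$. Choose a letter $a$ whose ends are sequences of zeros, so that $\chi_a=1$. Let $A$ be the span of the paths whose words are powers of $a$. The construction of Proposition \ref{hopf}, applied to the single letter $a$, makes $A$ a Hopf algebra. It is commutative, since $\pi(A)$ is commutative and coalgebra maps are determined by their composite with $\pi$. For the same reason, the inclusion $A\to H'$ and the map $H'\to A$ which kills all the other paths are Hopf algebra maps. The injective hull of $k$ over $A$ is infinite dimensional, so $A$ does not have the lifting property (Theorem \ref{classical}). Now {\bf (c)} follows from Lemma \ref{use}{\bf (b)} and Proposition \ref{exact}.

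Finally, let $k$ be arbitrary, and carry out the construction over the finite Galois extension $k'=k(\omega)$. An element $\sigma$ of the Galois group, with $\sigma(\omega)=\omega^s$, acts on $I$ by multiplying sequences by $s$. The induced action on letters preserves degrees and products, and $\chi_{\sigma a}=\sigma\circ\chi_a$. So the Galois group acts semilinearly on the path coalgebra, fixing the vertices and respecting both multiplications. The fixed points give $k$-forms of $H$ and $H'$ with the same underlying coalgebra. These forms have no non-zero integral, since $H$ and $H'$ have none.

Extension and restriction of scalars between the categories of Yetter-Drinfel'd modules over $k$ and over $k'$ both have exact right adjoints, namely restriction and $\Hom_k(k',-)$. So both preserve projectives. They also preserve surjections, and each object of either category is a quotient of an object coming from the other. Hence one category has enough projectives if and only if the other does, and {\bf (b)} and {\bf (c)} hold over $k$. \hfill$\blacksquare$

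\section{Consequences and remaining questions}

Let $H$ be the Hopf algebra of Proposition \ref{hopf}. By \cite{T} Corollary 3.2, its Gerstenhaber-Schack cohomology $\mathrm H^*_{GS}(M,N)$ can be computed from a projective resolution of $M$, although $H$ has no non-zero projective comodule. Moreover, the functors $\Hom^H(W_g,-)$ commute with direct sums. So by Proposition \ref{generators} and Morita theory, $\hopf$ is equivalent to the category of unital modules over an algebra with local units, namely
$$\bigoplus_{g,g'\in G}\Hom_{\yd}(W_g\bx H,W_{g'}\bx H).$$
This algebra plays the part of the algebra of Cibils and Rosso. For the Hopf algebras of Corollary \ref{lie} and Proposition \ref{quantum}, on the other hand, no such algebra can exist, even with local units only.

The commutative Hopf algebra $A$ in the proof of Theorem \ref{main} is also a Hopf subalgebra of $H$, since $a\circ a=0$. Thus the existence of enough projective Hopf bimodules, unlike the co-Frobenius condition, does not pass to Hopf subalgebras.

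We have not obtained an intrinsic description of all the Hopf algebras with enough projective Hopf bimodules; by Theorem \ref{main}, it would have to involve the multiplication. Our example uses infinitely many letters, and it depends on the term $\rho_1$, which comes from the failure of $S^2$ to preserve the length of paths. We do not know whether the co-Frobenius condition becomes necessary when $H$ is Noetherian or when $S^2=\id$, nor whether exactness of products in $\hopf$ always implies the existence of enough projectives.

\end{document}
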